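\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CalA}{{\mathcal{A}}}
\newcommand{\CalB}{{\mathcal{B}}}
\newcommand{\CalW}{{\mathcal{W}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Schur Functions and Zero-Measure Support]{Schur Functions and Zero-Measure Support
Over Minimal Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Lenz showed that aperiodic Verblunsky coefficients, generated by a locally
constant function on a subshift satisfying Boshernitzan's condition, give measures whose
essential support is a Lebesgue null set. We give a short proof that relies only on the
Schur algorithm and basic properties of $H^2$. It needs no Lyapunov exponents, no Kotani
theory, and no uniformity of cocycles. The same proof covers every minimal subshift whose
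complexity obeys $\liminf p(n)/n < \infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CalA$ be a finite set and let $T$ be the left shift on $\CalA^\Z$. A subshift
$(\Omega,T)$ is given by a closed set $\Omega \subseteq \CalA^\Z$ with $T\Omega = \Omega$,
and it is minimal if all its orbits are dense. We write $p(n)$ for the number of words of
length $n$ that occur in elements of $\Omega$. A map $f$ from $\Omega$ to the open unit
disk $\D$ is locally constant if, for some $N$, the value $f(\omega)$ depends only on
$\omega(-N), \ldots, \omega(N)$.

Given such a map, let $\mu_\omega$ be the probability measure on $\partial\D$ whose
Verblunsky coefficients are $\alpha_n(\omega) = f(T^n\omega)$, $n \ge 0$; see \cite{S,S2}.
Its essential support is its topological support with the isolated points removed. Simon
\cite[Conjecture~12.8.2]{S2} conjectured that this set has zero Lebesgue measure whenever
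the coefficients come from a minimal aperiodic subshift. The conjecture fails in general,
as Avila, Damanik, and Zhang showed \cite{ADZ}, but it holds under a hypothesis introduced
in \cite{B2}.

A minimal subshift satisfies the Boshernitzan condition if there are an ergodic
probability measure $\nu$, a constant $C > 0$, and lengths $l_n \to \infty$ such that
\begin{equation}\label{B}
\nu \bigl( \{ \omega : \omega(1) \cdots \omega(l_n) = w \} \bigr) \ge C / l_n
\end{equation}
for every $n$ and every word $w$ of length $l_n$ that occurs in $\Omega$. Our purpose is
to give a simple proof of the main theorem of \cite{DL3}.

\begin{theorem}[Damanik--Lenz]\label{main}
Let $(\Omega,T)$ satisfy the Boshernitzan condition, let $f : \Omega \to \D$ be locally
constant, and assume that at least one of the sequences $(\alpha_n(\omega))_{n \ge 0}$ is
not periodic. Then the essential support of $\mu_\omega$ is a Lebesgue null set for all
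$\omega \in \Omega$.
\end{theorem}

We use \eqref{B} only to count words, and so we obtain the following stronger statement,
which appears to be new.

\begin{theorem}\label{general}
Let $(\Omega,T)$ be a minimal subshift with
\begin{equation}\label{linear}
\liminf_{n \to \infty} \frac{p(n)}{n} < \infty,
\end{equation}
let $f : \Omega \to \D$ be locally constant, and assume that at least one of the sequences
$(\alpha_n(\omega))_{n \ge 0}$ is not periodic. Then the topological support of
$\mu_\omega$ is a Lebesgue null set for all $\omega \in \Omega$.
\end{theorem}

The proof in \cite{DL3} follows a strategy of Lenz \cite{L1}, as does later work such as
\cite{BP,GLNS}. It identifies the essential support with the zero set of the Lyapunov
exponent, and it rests on four substantial results: the description of the spectrum by
exponential dichotomy \cite{GJ}, the relation between dichotomy and uniform growth
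\cite{L2}, the uniformity of locally constant cocycles under \eqref{B} \cite{DL}, and
Kotani theory \cite{K}, \cite[Section~10.11]{S2}.

None of these is used here. The saving comes from not trying to understand every spectral
parameter. The Schur function of a long word has modulus close to one on most of the
circle (Section~\ref{schur}), and the coefficient sequence is a concatenation of long
words of boundedly many types (Section~\ref{blocks}). There are then boundedly many types
of junctions between words, and we discard the small set of parameters at which some
junction is resonant. A short induction shows that the rest of the circle carries no mass
(Section~\ref{proof}).

Discarding resonant parameters is a familiar device in the study of cocycles; compare
Young \cite{Y}. The closest precedent is the work of Zhiyuan Zhang \cite{Z}, who used a
multiscale exclusion to bound the measure of the spectrum of subshift Schr\"odinger
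operators at large coupling. In our setting a single exclusion suffices. The sources of
the other ideas are given in remarks.

\section{Schur Functions of Aperiodic Sequences}\label{schur}

We first state the background that we take from the literature. Let $m$ be normalized
Lebesgue measure on $\partial\D$, and let $T$ also denote the shift on one-sided
sequences. For a sequence $x = (x_n)_{n \ge 0}$ in $\D$, let $\mu_x$ be the probability
measure with Verblunsky coefficients $x$. Its Schur function is the analytic map
$s_x : \D \to \D$ defined by
\begin{equation}\label{cara}
\int \frac{\xi + z}{\xi - z} \, d\mu_x(\xi) = \frac{1 + z s_x(z)}{1 - z s_x(z)}.
\end{equation}
The zero sequence has $\mu_x = m$ and $s_x = 0$. Geronimus' theorem
\cite[Sections~1.3 and~3.1]{S} says that
\begin{equation}\label{ger}
s_x(z) = M_{x_0}(z, s_{Tx}(z)), \quad \text{where} \quad
M_a(z,\zeta) = \frac{a + z\zeta}{1 + \bar a z \zeta}.
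\end{equation}

Through their boundary values, bounded analytic functions on $\D$ belong to the Hardy
space $H^2 \subset L^2(m)$, which has the orthonormal basis $(z^n)_{n \ge 0}$. An element
of $H^2$ that vanishes on a set of positive measure is zero \cite[Chapter~17]{Ru}. We
write $h = O(z^n)$ if the first $n$ Taylor coefficients of $h$ vanish. Note that a bounded
sequence $(h_n)$ in $H^2$ with $h_n = O(z^n)$ tends to zero weakly in $L^2(m)$.

For a word $w = a_1 \cdots a_n$ over $\D$, of length $|w| = n \ge 1$, put
$$
M_w(z,\cdot) = M_{a_1}(z,\cdot) \circ \cdots \circ M_{a_n}(z,\cdot), \qquad
s_w(z) = M_w(z,0).
$$
By \eqref{ger}, $s_w$ is the Schur function of the sequence $w000\cdots$.

\begin{lemma}\label{moebius}
There are functions $g_w$ and $t_w$ which, like $s_w$, are analytic near $\overline\D$,
such that for $z, \zeta \in \overline\D$ we have $|s_w(z)| < 1$, $|g_w(z)| < 1$, and
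\begin{equation}\label{forward}
M_w(z,\zeta) = s_w(z) + \frac{t_w(z)\, \zeta}{1 - g_w(z)\, \zeta}.
\end{equation}
Moreover:
\begin{itemize}
\item[{\rm (i)}] $t_w = O(z^n)$ and $g_w = -\bar a_n z + O(z^2)$.
\item[{\rm (ii)}] For $z \in \partial\D$, we have $|t_w| = 1 - |s_w|^2$, and
$M_w(z,\cdot)$ is a bijection of $\overline\D$ with inverse
$\xi \mapsto \bar g_w + \bar t_w \xi / (1 - \bar s_w \xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|z| \le 1$, each $M_a(z,\cdot)$ maps $\D$ into $\D$ and $\overline\D$ into
$\overline\D$. In particular, $|s_w| < 1$. We have
$M_w(z,\zeta) = (P\zeta + Q)/(R\zeta + S)$ with the polynomials
$$
\begin{pmatrix} P & Q \\ R & S \end{pmatrix} =
\begin{pmatrix} z & a_1 \\ \bar a_1 z & 1 \end{pmatrix} \cdots
\begin{pmatrix} z & a_n \\ \bar a_n z & 1 \end{pmatrix}.
$$
For $z, \zeta \in \overline\D$, the number $R\zeta + S$ is the product of the successive
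denominators $1 + \bar a_j z \zeta_j$, where $|\zeta_j| \le 1$, so it is not zero. Hence
$|R| < |S|$ on $\overline\D$, and \eqref{forward} holds with $s_w = Q/S$, $g_w = -R/S$,
and $t_w = (PS - QR)/S^2$.

The determinant $PS - QR$ is a constant multiple of $z^n$. The product of the first $n-1$
matrices has bottom row $(0,1) + O(z)$, so $R = \bar a_n z + O(z^2)$ and $S = 1 + O(z)$.
This gives (i).

For $|z| = 1$, the map $M_w(z,\cdot)$ is an automorphism of $\D$. It thus has the form
$\zeta \mapsto (\lambda\zeta + s_w)/(1 + \bar s_w \lambda\zeta)$ with $|\lambda| = 1$, and
its inverse is $\xi \mapsto \bar\lambda (\xi - s_w)/(1 - \bar s_w \xi)$. Comparison with
\eqref{forward} yields $t_w = \lambda (1 - |s_w|^2)$ and $g_w = -\lambda \bar s_w$, and
(ii) follows.
\end{proof}

If $x$ begins with the word $w$ of length $n$, then \eqref{ger}, \eqref{forward}, and (i)
give
\begin{equation}\label{prefix}
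s_x = M_w(z, s_{T^n x}) = s_w + O(z^n).
\end{equation}

\begin{lemma}\label{weak}
Let $h$ be analytic near $\overline\D$, with $h(0) = 0$ and $|h| \le 1$ on $\overline\D$.
Then $m(\{ |1 - h| \le \eta \}) \le 4\eta$ for every $\eta > 0$.
\end{lemma}

\begin{proof}
The harmonic function $\mathrm{Re}\, (1 + \eta - h)^{-1}$ is positive on $\overline\D$ and
has mean $(1+\eta)^{-1} < 1$ over the circle. Where $|1 - h| \le \eta$, it is at least
$\eta/(2\eta)^2$.
\end{proof}

From now until the end of Section~\ref{proof}, $(\Omega,T)$ is minimal, $f$ is locally
constant, and the set
$$
X = \{ (\alpha_n(\omega))_{n \ge 0} : \omega \in \Omega \}
$$
contains a sequence that is not periodic. Thus $X$ is a compact set of sequences over the
finite alphabet $\CalB = f(\Omega)$, and $TX \subseteq X$. Let $\CalW$ be the set of words
occurring in $X$, and let $q(n)$ be the number of those of length $n$.

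Forward orbits are dense in $\Omega$ and hence in $X$. Therefore every word in $\CalW$
occurs infinitely often in every $x \in X$. Also, $X$ contains no periodic sequence, since
it would then consist of the shifts of that sequence. Finally, we have the Morse--Hedlund
inequality
\begin{equation}\label{MH}
q(n+1) > q(n), \quad n \ge 1.
\end{equation}
Indeed, otherwise each word of length $n$ would determine the letter following it, and
each $x \in X$ would have a periodic shift.

\begin{prop}\label{inner}
For every $x \in X$, we have $|s_x| = 1$ almost everywhere on $\partial\D$. Moreover,
$$
\varepsilon_L := \sup_{w \in \CalW, \, |w| \ge L} \int (1 - |s_w|^2) \, dm \to 0
\quad \text{as } L \to \infty.
$$
\end{prop}

\begin{proof}
Suppose that $E = \{ z \in \partial\D : |s_x(z)| \le r \}$ has positive measure for some
$r < 1$. Write $s_n, g_n, t_n$ for the functions associated with the word
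$x_0 \cdots x_{n-1}$. Taking boundary values in the first equality of \eqref{prefix} and
applying Lemma~\ref{moebius}(ii), we find that almost everywhere on $E$,
$$
s_{T^n x} - \bar g_n = \frac{\bar t_n s_x}{1 - \bar s_n s_x}
= \sum_{i=0}^\infty s_x^{i+1} \, \overline{t_n s_n^i}.
$$
The $i$-th term is bounded by $r^{i+1}$ on $E$. It tends to zero weakly as $n \to \infty$,
because $t_n s_n^i$ is $O(z^n)$ and bounded by one. Consequently,
\begin{equation}\label{refl}
s_{T^n x} - \bar g_n \to 0 \quad \text{weakly in } L^2(E).
\end{equation}

By \eqref{MH}, for every $j \ge 1$ there are two words $au, bu \in \CalW$ with $|u| = j$
and letters $a \ne b$. Both occur infinitely often in $x$. So there are $n_j, n_j' \ge j$
such that $T^{n_j} x$ and $T^{n_j'} x$ both begin with $u$, while
$x_{n_j - 1} \ne x_{n_j' - 1}$. By \eqref{prefix}, the difference of their Schur functions
is $O(z^j)$ and thus tends to zero weakly. Now \eqref{refl} shows that
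$$
h_j := g_{n_j} - g_{n_j'} \to 0 \quad \text{weakly in } L^2(E).
$$
Since $|h_j| \le 2$, a subsequence converges weakly in $H^2$. Its limit vanishes on $E$
and is therefore zero, so $h_j'(0) \to 0$ along this subsequence. But
$|h_j'(0)| = |x_{n_j - 1} - x_{n_j' - 1}|$ by Lemma~\ref{moebius}(i), and this is bounded
away from zero since $\CalB$ is finite. The contradiction proves the first assertion.

Let $\sigma_L(x)$ be the sum of the squared moduli of the first $L$ Taylor coefficients of
$s_x$. By \eqref{prefix}, $\sigma_L$ is continuous on $X$, and by the first assertion it
increases to $1$ pointwise. By Dini's theorem, the convergence is uniform. Each
$w \in \CalW$ with $|w| \ge L$ is a prefix of some $x \in X$, and then
$\int |s_w|^2 \, dm \ge \sigma_L(x)$ by \eqref{prefix}. Hence $\varepsilon_L \to 0$.
\end{proof}

\noindent\textit{Remark.} Lemma~\ref{moebius} restates standard properties of the Wall
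polynomials \cite[Section~1.3]{S}, and Lemma~\ref{weak} is a form of Kolmogorov's
weak-type inequality. The first assertion of Proposition~\ref{inner} says that $\mu_x$ is
singular, which is known. Formula \eqref{refl} is a weak form of a theorem of Breimesser
and Pearson \cite{BrP}, and the way we use it is due to Kotani \cite{K} and Remling
\cite{Re}; see \cite{BRZ} for the unit circle. The geometric series replaces the value
distribution theory of \cite{BrP,BRZ,Re}.

\section{Boshernitzan's Condition and Long Words}\label{blocks}

\begin{lemma}\label{count}
The Boshernitzan condition implies \eqref{linear}.
\end{lemma}

\begin{proof}
For fixed $n$, the $p(l_n)$ sets in \eqref{B} are disjoint. Thus $p(l_n) \le l_n / C$.
\end{proof}

\begin{prop}\label{cut}
Assume \eqref{linear}. Then there is $K$ such that, for every $x \in X$ and $L \ge 1$, we
can write $x = w_1 w_2 w_3 \cdots$, where all $w_i$ have length at least $L$ and at most
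$K$ different words appear among them.
\end{prop}

\begin{proof}
Since $q(n) \le p(n + 2N)$, the differences $q(n+1) - q(n)$ do not tend to infinity. Fix
an integer $k$ with $q(n+1) - q(n) \le k$ for infinitely many $n$. Choose such an $n$ so
large that any two occurrences in $x$ of the same word of length $n$ start more than $L$
places apart. This is possible: otherwise, for some $1 \le d \le L$, there would be shifts
of $x$ with arbitrarily long prefixes of period $d$, and they would accumulate at a
periodic element of $X$.

Call a word $u$ of length $n$ special if $ua \in \CalW$ for more than one letter $a$. As
$1 \le q(n+1) - q(n) \le k$, the number of special words is between $1$ and $k$. Put
$u_j = x_j \cdots x_{j+n-1}$, and let $j_0 < j_1 < \cdots$ be the infinitely many $j$ for
which $u_j$ is special. Consider the words
$$
B_i = x_{j_i} x_{j_i + 1} \cdots x_{j_{i+k} - 1}, \quad i \ge 0.
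$$
Two of the $k+1$ special words $u_{j_i}, u_{j_{i+1}}, \ldots, u_{j_{i+k}}$ coincide, so
$|B_i| > L$.

If $u_j$ is not special, it determines $u_{j+1}$. If it is special, it leaves at most
$|\CalB|$ possibilities for $u_{j+1}$. Thus $B_i$, including its length, is determined by
the special word $u_{j_i}$ and $k$ choices of a letter. So there are at most $k |\CalB|^k$
different words $B_i$.

Now cut $x$ just before the positions $j_k, j_{2k}, j_{3k}, \ldots$. The first piece ends
with $B_0$, and the others are $B_k, B_{2k}, \ldots$. The claim follows with
$K = k |\CalB|^k + 1$.
\end{proof}

\noindent\textit{Remark.} Cutting at special words is a standard technique, going back to
Boshernitzan \cite{B1} and Ferenczi \cite{F}. Proposition~\ref{cut} is an elementary
version of the fact that minimal subshifts obeying \eqref{linear} have finite topological
rank \cite{DDMP}.

\section{Proof of the Main Result}\label{proof}

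\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}.]
By Lemma~\ref{count}, it is enough to prove Theorem~\ref{general}. Fix $x \in X$,
$\delta > 0$, and $L \ge 1$. Write $x = w_1 w_2 \cdots$ as in Proposition~\ref{cut}, and
let $W = \{ w_i : i \ge 1 \}$, so that $|W| \le K$. Let $G$ be the open set of all
$z \in \partial\D$ at which
\begin{equation}\label{good}
1 - |s_w|^2 < \delta^2, \qquad |1 - g_v s_w| > 2\delta, \qquad |1 - z s_w| > 2\delta
\end{equation}
for all $v, w \in W$. We apply Markov's inequality to the first condition and
Lemma~\ref{weak} to the other two, recalling that $g_v(0) = 0$. This gives
\begin{equation}\label{bad}
m(\partial\D \setminus G) \le K \varepsilon_L / \delta^2 + 8 K (K+1) \delta.
\end{equation}
We will show that $\mu_x(G) = 0$.

We claim that for $z \in G$, $n \ge 1$, and $v_1, \ldots, v_n \in W$,
\begin{equation}\label{trap}
|s_{v_1 \cdots v_n}(z) - s_{v_1}(z)| \le \delta.
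\end{equation}
This is trivial for $n = 1$. For $n > 1$, put $\zeta = s_{v_2 \cdots v_n}(z) \in \D$. By
induction, $|\zeta - s_{v_2}(z)| \le \delta$, so $|1 - g_{v_1}(z) \zeta| > \delta$ by
\eqref{good}. Lemma~\ref{moebius} now yields
$$
|s_{v_1 \cdots v_n}(z) - s_{v_1}(z)| = |M_{v_1}(z,\zeta) - s_{v_1}(z)|
= \frac{(1 - |s_{v_1}(z)|^2)\, |\zeta|}{|1 - g_{v_1}(z) \zeta|}
\le \frac{\delta^2}{\delta},
$$
which proves the claim.

Let $\mu_n$ be the measure with Verblunsky coefficients $w_1 \cdots w_n 000 \cdots$. Its
Schur function $\phi_n = s_{w_1 \cdots w_n}$ is analytic near $\overline\D$ and has
modulus less than one on $\overline\D$. Taking real parts in \eqref{cara}, we therefore
get
$$
d\mu_n = \frac{1 - |\phi_n|^2}{|1 - z \phi_n|^2} \, dm.
$$
By \eqref{good} and \eqref{trap}, $|1 - z\phi_n| > \delta$ on $G$. Hence
$\mu_n(G) \le \varepsilon_n / \delta^2$, which tends to zero by Proposition~\ref{inner}.
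By \eqref{cara} and \eqref{prefix}, each moment of $\mu_n$ equals that of $\mu_x$ for
large $n$, so $\mu_n \to \mu_x$ weakly. Since $G$ is open,
$\mu_x(G) \le \liminf \mu_n(G) = 0$.

Thus the support of $\mu_x$ lies in $\partial\D \setminus G$, and its Lebesgue measure is
at most the right-hand side of \eqref{bad}. As $K$ depends on neither $L$ nor $\delta$, we
conclude by letting first $L \to \infty$ and then $\delta \to 0$.
\end{proof}

\noindent\textit{Remark.} The induction behind \eqref{trap} is the usual invariant cone
argument, written in the disk. We need only invariance and no growth estimate.
Accordingly, the proof does not recover the uniformity of Szeg\H{o} cocycles, which is an
intermediate result in \cite{DL3}.

\section{Examples Beyond Boshernitzan's Condition}

We close by showing that Theorem~\ref{general} covers more than Theorem~\ref{main}. Fix an
irrational $\gamma$ and points $0 = \beta_0 < \beta_1 < \cdots < \beta_d = 1$, where
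$d \ge 2$. The coding of $\theta \in \R/\Z$ is the sequence whose $n$-th entry is the index
$i$ with $\theta + n\gamma \in [\beta_{i-1}, \beta_i)$ modulo one. Let
$\Omega_{\gamma,\beta} \subseteq \{1, \ldots, d\}^\Z$ be the closure of the set of all
codings.

For these subshifts, the validity of the Boshernitzan condition depends on the parameters.
For every $\gamma$ with unbounded partial quotients, it fails for some partition into two
intervals; see \cite{DL2} and \cite[Section~5]{DL3}. The zero-measure property has no such
exceptions.

\begin{theorem}
Let $\Omega = \Omega_{\gamma,\beta}$, with any irrational $\gamma$ and any partition. Let
$f(\omega) = a_{\omega(0)}$, where $a_1, \ldots, a_d \in \D$ are not all equal. Then the
support of $\mu_\omega$ is a Lebesgue null set for all $\omega \in \Omega$.
\end{theorem}

\begin{proof}
The points $\beta_i - j\gamma$, $0 \le j < n$, divide the circle into at most $dn$
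half-open arcs, on each of which the entries $0, \ldots, n-1$ of the coding are constant.
Hence $p(n) \le dn$. The orbits of the rotation visit each such arc with uniformly bounded
gaps, so $\Omega$ is minimal. For each $k \ge 1$, the points $\theta + jk\gamma$,
$j \ge 0$, meet every interval of the partition, so the coefficients obtained from a
coding do not have period $k$. Theorem~\ref{general} applies.
\end{proof}

\end{document}
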